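\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of stability for the elliptic Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the interior H\"older estimate and of the global
logarithmic estimate of Alessandrini, Rondi, Rosset and Vessella for the
elliptic Cauchy problem. Their hypotheses, and their control of the constants,
are retained in full.

The three-spheres inequality is proved as well, by a single multiplier when the
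coefficients are Lipschitz, and by the weak Harnack inequality for measurable
coefficients in the plane. The boundary is then reached by translations.
\end{abstract}

\section{Introduction}

The example of Hadamard \cite{Had} shows what can be hoped for in a Cauchy
problem for an elliptic equation. The harmonic functions
$k^{-1/2}e^{-k}\sin kx\sinh ky$ are bounded in $H^1((0,\pi)\times(0,1))$ and
have exponentially small Cauchy data on $y=0$, yet their $L^2$ norms are of
order $1/k$. Even under an a-priori bound, then, the dependence on the data in
the whole domain is at best logarithmic. Away from the side $y=1$ it is at best
of H\"older type.

Alessandrini, Rondi, Rosset and Vessella \cite[Theorems 1.7 and 1.9]{ARRV}
established both rates for $H^1$ solutions, Lipschitz boundaries and data in
$H^{1/2}\times H^{-1/2}$, with leading coefficients which are Lipschitz if
$n\geq3$ and measurable if $n=2$. Our aim is a simpler proof of these two
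theorems.

\subsection{Three-spheres inequalities}

For Lipschitz coefficients, the three-spheres inequality of \cite{ARRV} comes
from the frequency function. A change of variables normalizes the leading
coefficients, and Schauder estimates serve to remove the zero order term. The
other classical route is through Carleman estimates \cite{Car},
\cite[Ch.~VIII]{Hor}. The treatment closest to ours is that of Baldassari and
Vessella \cite{BV}, who combine the Rellich identity with an analysis of
pseudoconvexity. We use the same identity, H\"ormander's convexified weight, and
the familiar correction by a zero order term (see \cite{FI,BV}). We arrange them
so that the equation is multiplied only once, and each of the three resulting
terms has a sign.

In the plane, the proof in \cite{ARRV} rests on the Bers--Nirenberg
representation theorem and on H\"older bounds for quasiconformal mappings. We use
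instead the fact that the logarithm of the modulus of a quasiregular map is a
subsolution. This fact and its use for two-constants theorems are well known,
see Heinonen, Kilpel\"ainen and Martio \cite{HKM}, Alessandrini and Rondi
\cite{AR}, and \cite[Lemma 3.6]{ARRV}, where the zeros of the map are handled by
the representation theorem. Once the logarithm is regularized, the chain rule is
enough. For the replacement of function theory by Harnack inequalities, see also
Eremenko and Lewis \cite{EL}.

\subsection{Continuation up to the boundary}

The use of shrinking balls in a cone goes back at least to Alessandrini, Beretta,
Rosset and Vessella \cite{ABRV}, and we keep it. It also underlies the estimates
of Bourgeois and Dard\'e \cite{BD}, Choulli \cite{Ch}, and Bellassoued and
Choulli \cite{BC}, which concern $C^{1,\alpha}$ solutions in Lipschitz domains.
Choulli and Takase \cite{CT} gave a direct argument, based on a global Carleman
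estimate, for $H^2$ solutions when the inaccessible boundary is $C^2$. These
results do not contain those of \cite{ARRV}.

In \cite{ARRV} the global estimate requires the connectedness of the inner
parallel sets of the domain, a bound on the measure of the boundary layer, and
the Sobolev embedding. We replace all three by inward translations, that is, by
the uniform cone property of Chenais \cite{Che}. Translations commute, which
gives the connectedness we need, and a translation of length $t$ changes an
$H^1$ function by $O(t)$ in $L^2$.

\subsection{The scheme of the proof}

The general plan is that of \cite{ARRV}.
\begin{enumerate}[I)]
\item A three-spheres inequality is proved for the radii $r$, $2r$, $10r$, with
$r$ small. As in \cite[Section 4]{ARRV}, a Dirichlet problem removes the
right-hand side and, in the plane, division by a positive solution removes the
zero order term.
\item The inequality is iterated, in the interior and then towards the boundary.
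\item As in \cite[Section 6]{ARRV}, the solution is extended across the boundary,
so that the Cauchy data become a right-hand side in $H^{-1}$.
\end{enumerate}
No result of \cite{ARRV}, and no unique continuation theorem, is assumed.

\subsection{Hypotheses and statements}

We write $x=(x',x_n)\in\R^n$, $n\geq2$, and denote by $B_r(x)$ the open ball of
center $x$ and radius $r$, with $B_r=B_r(0)$. Let $\Omega\subset\R^n$ be bounded,
open and connected. We fix $\rho_0>0$, $M_0\geq1$ and set
\[
\Gamma_\rho=\{|x'|<\rho/M_0,\ |x_n|<\rho\}.
\]
As in \cite{ARRV}, the norm of a function is computed after the dilation
$x\mapsto x/\rho_0$. For instance,
$\|u\|_{L^2(\Omega)}^2=\rho_0^{-n}\int_\Omega u^2$.

\begin{defin}[Lipschitz boundaries and portions]\label{def:lip}
We say that $\Omega$ has a \emph{chart of size} $\rho$ at $P\in\partial\Omega$
if, after a rigid motion taking $P$ to $0$,
\[
\Omega\cap\Gamma_\rho=\{x\in\Gamma_\rho\ |\ x_n>Z(x')\},\qquad
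Z(0)=0,\quad |Z(x')-Z(y')|\leq M_0|x'-y'|.
\]
The set $\Omega$ is of \emph{Lipschitz class} if it has a chart of size $\rho_0$
at each boundary point. An open subset $\Sigma$ of $\partial\Omega$ is a
\emph{Lipschitz portion} if at each $P\in\Sigma$ there is a chart of size
\[
\rho(P)=\min\Big\{\rho_0,\ \frac{M_0}{\sqrt{1+M_0^2}}
\dist(P,\partial\Omega\setminus\Sigma)\Big\}.
\]
\end{defin}

Throughout, $\Sigma$ is a Lipschitz portion of \emph{size at least} $\rho_1$,
$0<\rho_1\leq\rho_0$. This means that $\rho(P)\geq\rho_1$ for some $P\in\Sigma$,
which we fix.

Let $\cL u=\dv(A\nabla u)+cu$, where $A=\{a_{ij}\}$ is symmetric, and $A$ and $c$
are real and measurable on $\R^n$, with
\begin{equation}\label{ell}
K^{-1}|\xi|^2\leq A\xi\cdot\xi\leq K|\xi|^2,\qquad |c|\leq\kappa\rho_0^{-2}.
\end{equation}
If $n\geq3$, we also assume $|A(x)-A(y)|\leq L|x-y|/\rho_0$. If $n=2$, every
mention of $L$ is to be ignored. Dependence of constants on $n$ is not recorded.

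Let $H^1_{co}(\Omega\cup\Sigma)$ consist of the functions in $H^1(\Omega)$ with
compact support in $\Omega\cup\Sigma$. The space $H^{-1/2}(\Sigma)$ is dual to
the subspace of $H^{1/2}(\Sigma)$ formed by their traces. For definiteness,
$H^{1/2}(\Sigma)$ carries the quotient norm from $H^1(\Omega)$. Only the local
inequalities \eqref{trace} will be used, so the data may equally be measured by
the intrinsic $H^{1/2}$ norm of the graph $\Sigma\cap\Gamma_{\rho_1}$ and its
dual.

\begin{prob}[The Cauchy problem in weak form]\label{cauchy}
Given $\varepsilon,\eta>0$ and data such that
\[
\|g\|_{H^{1/2}(\Sigma)}+\rho_0\|\psi\|_{H^{-1/2}(\Sigma)}\leq\eta,\qquad
\rho_0^2\|f\|_{L^2(\R^n)}+\rho_0\|F\|_{L^2(\R^n;\R^n)}\leq\varepsilon,
\]
find $u\in H^1(\Omega)$ with trace $g$ on $\Sigma$ such that, for every
$\varphi\in H^1_{co}(\Omega\cup\Sigma)$,
\begin{equation}\label{weak}
\int_\Omega(A\nabla u\cdot\nabla\varphi-cu\varphi)
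=\langle\psi,\varphi\rangle-\int_\Omega(f\varphi-F\cdot\nabla\varphi).
\end{equation}
\end{prob}

\begin{theorem}[Interior stability]\label{th:int}
There is $\overline h\in(0,\frac{\rho_1}{8M_0})$ with the following property.
Let $u$ solve Problem~\ref{cauchy}, with $\|u\|_{L^2(\Omega)}\leq E_0$. Let
$0<h\leq\overline h$, and let $G\subset\Omega$ be open and connected, with
$\dist(G,\partial\Omega)\geq h$ and $\dist(P,G)<\frac{\rho_1}{8M_0}$. Then
\[
\|u\|_{L^2(G)}\leq C_1\Big(\frac{|\Omega|}{h^n}\Big)^{1/2}
(\varepsilon+\eta)^\delta(E_0+\varepsilon+\eta)^{1-\delta},\qquad
\delta=\alpha^{C_2|\Omega|/h^n}.
\]
Here $\alpha\in(0,1)$ depends only on $K$, the constant $C_2$ only on $n$, and
$C_1$, $\overline h/\rho_0$ only on $K$, $L$, $\kappa$, $M_0$, $\rho_0/\rho_1$.
\end{theorem}

\begin{theorem}[Global stability]\label{th:glob}
Let $\Omega$ be of Lipschitz class, and let $u$ solve Problem~\ref{cauchy}, with
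$\|u\|_{H^1(\Omega)}\leq E$, $E>0$. Then
\[
\|u\|_{L^2(\Omega)}\leq C(E+\varepsilon+\eta)
\Big(\log\frac{E+\varepsilon+\eta}{\varepsilon+\eta}\Big)^{-\mu}.
\]
Here $\mu\in(0,1)$ depends only on $K$, $M_0$, and $C$ only on $K$, $L$,
$\kappa$, $M_0$, $\rho_0/\rho_1$, $|\Omega|/\rho_0^n$.
\end{theorem}

These are Theorems 1.7 and 1.9 of \cite{ARRV}, except that $\alpha$, $C_2$ and
$\mu$ depend on fewer parameters. Both statements are invariant under dilations,
so \emph{from now on $\rho_0=1$}.

\subsection{Remarks on the tools}

The space $H^{-1}(D)$ is the dual of $H^1_0(D)$, the latter with the full $H^1$
norm. In particular, restriction to an open subset does not increase the
$H^{-1}$ norm. Besides basic facts on Sobolev spaces and traces
\cite[Ch.~3]{McL}, we use the following textbook results. In them $A$ is as in
\eqref{ell}, and $C$ depends only on $K$ and, where they appear, on $s$ and $t$.

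\begin{enumerate}[(a)]
\item If $r\leq1$ and $r^2|c|\leq1/(800K)$, then for each
$\mathcal F\in H^{-1}(B_{10r})$ there is $z\in H^1_0(B_{10r})$ with
$\cL z=\mathcal F$ and $\|z\|_{H^1}\leq C\|\mathcal F\|_{H^{-1}}$. This is the
Lax--Milgram lemma, since $\|z\|_{L^2}\leq20r\|\nabla z\|_{L^2}$ on
$H^1_0(B_{10r})$.
\item If $|c|\leq1$, $\cL u=0$ in $B_t$ and $s<t$, then
\[
\|\nabla u\|_{L^2(B_s)}+\|u\|_{L^\infty(B_s)}\leq C\|u\|_{L^2(B_t)}.
\]
If $A$ is Lipschitz, then $u\in H^2_{loc}(B_t)$. These are Caccioppoli's
inequality and \cite[Theorems 8.17 and 8.8]{GT}.
\item If $n=2$ and $z\in H^1_0(B_{10})$, then
$\|z\|_{L^\infty}\leq C\|\dv(A\nabla z)\|_{L^2}$ \cite[Theorem 8.16]{GT}.
\item If $W\in H^1(B_8)$, $W\geq0$ and $\dv(A\nabla W)\leq0$, then
$\int_{B_4}W\leq C\inf_{B_2}W$. This is the weak Harnack inequality
\cite[Theorem 8.18]{GT}.
\end{enumerate}
Suprema and infima are essential ones. The $L^\infty$ bound in (b), and (c), (d),
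are needed only for $n=2$. They have counterparts for measurable coefficients in
every dimension, although unique continuation then fails for $n\geq3$
\cite{Plis}.

\bigskip

Sections~\ref{sec:lip}, \ref{sec:plane} and \ref{sec:complete} carry out Step I.
Step II occupies Section~\ref{sec:prop}. Section~\ref{sec:proofs} contains
Step III and the proofs of the two theorems.

\section{The three-spheres inequality, Lipschitz coefficients}\label{sec:lip}

In this section and the next, constants depend only on $K$.

\begin{theorem}[Three-spheres inequality -- homogeneous equation]\label{th:3s}
There are $\kappa_0\in(0,\frac1{800K}]$, $\alpha\in(0,1)$ and $C$ with the
following property. Assume that $|c|\leq\kappa_0$ and, if $n\geq3$, that
$L\leq1$. If $u\in H^1(B_{10})$ and $\cL u=0$, then
\begin{equation}\label{3s}
\|u\|_{L^2(B_2)}\leq C\|u\|_{L^2(B_1)}^\alpha\|u\|_{L^2(B_{10})}^{1-\alpha}.
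\end{equation}
\end{theorem}

For $n\geq3$ we take $\kappa_0=1/(800K)$ and use the following lemma.

\begin{lemma}\label{lem:carl}
Let $A$ have Lipschitz constant at most $1$, let $|c|\leq1$, and let
$\mathcal R=\{1/2<|x|<4\}$. There are $\lambda,\tau_0>0$ such that, for
$\tau\geq\tau_0$ and $\Phi=\tau e^{-\lambda|x|}$,
\[
\|e^\Phi w\|_{L^2(\mathcal R)}\leq\|e^\Phi\cL w\|_{L^2(\mathcal R)},
\quad\text{for every }w\in H^2_0(\mathcal R).
\]
\end{lemma}

\begin{proof}
By density we may take $w\in C_0^\infty(\mathcal R)$. Set
\[
v=e^\Phi w,\qquad p=\lambda\Phi,\qquad \nu=x/|x|,\qquad X=A\nu,\qquad
a=X\cdot\nu\geq K^{-1}.
\]
Then $\nabla\Phi=-p\nu$ and $\nabla p=-\lambda p\nu$. The functions $X$, $a$ and
their first derivatives are bounded on $\mathcal R$ in terms of $K$ alone. Since
$e^\Phi\nabla w=\nabla v+pv\nu$,
\[
e^\Phi\cL w=\dv(A\nabla v)+ap^2v+2pX\cdot\nabla v+(\dv(pX)+c)v.
\]
We introduce the multiplier $T=X\cdot\nabla v-Mv$, with $M$ constant, and rewrite
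this as
\begin{equation}\label{conj}
\dv(A\nabla v)+ap^2v+2pT=e^\Phi\cL w-bv,\qquad b=\dv(pX)+2Mp+c.
\end{equation}
We multiply \eqref{conj} by $T$ and integrate. The numbers $M$, $\lambda$,
$\tau_0$ are chosen in this order.

In the first term, the symmetry of $A$ gives
$2a_{ij}\partial_jv\,\partial_{ik}v=a_{ij}\partial_k(\partial_iv\,\partial_jv)$,
with summation over repeated indices. Integrating by parts,
\[
\int T\dv(A\nabla v)=\int\Big(Ma_{ij}-a_{kj}\partial_kX_i
+\tfrac12\partial_k(X_ka_{ij})\Big)\partial_iv\,\partial_jv\ \geq\ 0,
\]
once $M$ is fixed large enough. In the second term,
\[
\int ap^2vT=\int\Big(\lambda a^2-\tfrac12\dv(aX)-Ma\Big)p^2v^2\ \geq\ \int p^2v^2,
\]
once $\lambda$ is fixed large enough. The third term is $2\int pT^2$, and it
cancels the first term on the right of
\[
(e^\Phi\cL w-bv)T\leq2pT^2+\frac{(e^\Phi\cL w)^2+b^2v^2}{4p}.
\]
Now $\min_{\overline{\mathcal R}}p\to\infty$ as $\tau\to\infty$. As soon as
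$p\geq1$ we have $|b|\leq Cp$, and therefore
\[
\int(p^2-Cp)v^2\leq\int(e^\Phi\cL w)^2.
\]
It remains to choose $\tau_0$ so that $p^2-Cp\geq1$ for $\tau\geq\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3s} for $n\geq3$]
Let $\zeta\in C_0^\infty(\mathcal R)$ equal $1$ for $3/4\leq|x|\leq3$. By (b), the
lemma applies to $w=\zeta u$. The function
$\cL w=2A\nabla\zeta\cdot\nabla u+u\dv(A\nabla\zeta)$ vanishes for $3/4<|x|<3$.
By Caccioppoli's inequality, its $L^2$ norm is at most $C\|u\|_{L^2(B_1)}$ on
$B_{3/4}$, where $\Phi\leq\tau$, and at most $C\|u\|_{L^2(B_{10})}$ outside
$B_3$, where $\Phi\leq\tau e^{-3\lambda}$. On $B_2\setminus B_1$ we have $w=u$
and $\Phi\geq\tau e^{-2\lambda}$. Hence, with
$\beta=e^{-2\lambda}-e^{-3\lambda}>0$,
\[
\|u\|_{L^2(B_2)}\leq
C\big(e^\tau\|u\|_{L^2(B_1)}+e^{-\beta\tau}\|u\|_{L^2(B_{10})}\big)
\]
for $\tau\geq\tau_0$. If we take $C\geq e^{\beta\tau_0}$, this holds for all
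$\tau\geq0$. We choose
$e^{(1+\beta)\tau}=\|u\|_{L^2(B_{10})}/\|u\|_{L^2(B_1)}$, or let $\tau\to\infty$
if the denominator vanishes. This gives \eqref{3s} with
$\alpha=\beta/(1+\beta)$.
\end{proof}

\section{The planar case, measurable coefficients}\label{sec:plane}

Let $J$ be the counterclockwise rotation by $\pi/2$.

\begin{lemma}\label{lem:plane}
Let $u_1,u_2\in H^1(B_9)$, $U=(u_1,u_2)$ and $j=J\nabla u_1\cdot\nabla u_2$. If
$|\nabla u_1|^2+|\nabla u_2|^2\leq8Kj$ almost everywhere, then, for some $C$ and
$\alpha\in(0,1)$,
\[
\|U\|_{L^\infty(B_2)}\leq C\|U\|_{L^2(B_{1/2})}^\alpha\|U\|_{L^2(B_9)}^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
Where $j>0$, set
\[
A_1=j^{-1}\big(J\nabla u_1\otimes J\nabla u_1+J\nabla u_2\otimes J\nabla u_2\big).
\]
Where $j=0$ both gradients vanish, and we let $A_1$ be the identity. The matrix
$A_1$ is symmetric and positive, with determinant $1$ and trace at most $8K$, so
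its eigenvalues lie in $[1/(8K),8K]$. By its definition,
\[
A_1\nabla u_1=-J\nabla u_2,\qquad A_1\nabla u_2=J\nabla u_1.
\]
Thus $\dv(A_1\nabla u_i)=0$ and $A_1\nabla u_i\cdot\nabla u_k=j\delta_{ik}$.

For $s>0$, the function $\Psi(\xi)=\log(|\xi|^2+s)$ on $\R^2$ has bounded first
and second derivatives, and $\Delta\Psi=4s(|\xi|^2+s)^{-2}>0$. Let
$0\leq\varphi\in C_0^\infty(B_9)$. Testing the equation for $u_i$ with
$\varphi\,(\partial_i\Psi)(U)\in H^1_0(B_9)$ and summing over $i$, we find
\[
\int A_1\nabla(\Psi(U))\cdot\nabla\varphi=-\int\varphi\,j\,(\Delta\Psi)(U)\leq0.
\]
Let $S=\sup_{B_8}|U|^2$. By (b), $S\leq C\|U\|^2_{L^2(B_9)}$. We have just shown
that
\[
W=\log\frac{S+s}{|U|^2+s}
\]
is a nonnegative supersolution of $\dv(A_1\nabla\,\cdot)$ in $B_8$. Let $I$ be
the mean of $|U|^2$ on $B_{1/2}$. By (d) and Jensen's inequality, there is
$\alpha\in(0,1)$, depending only on $K$, such that
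\[
\inf_{B_2}W\geq\frac{\alpha}{|B_{1/2}|}\int_{B_{1/2}}W\geq\alpha\log\frac{S+s}{I+s}.
\]
Hence $|U|^2\leq(I+s)^\alpha(S+s)^{1-\alpha}$ in $B_2$, and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3s} for $n=2$]
By (a), there is $z\in H^1_0(B_{10})$ with $\cL z=-c$ and $\|z\|_{L^2}\leq C$.
Since $\dv(A\nabla z)=-c(1+z)$, (c) gives $|z|\leq C\kappa_0$. We fix $\kappa_0$
so that $|z|\leq1/2$. Then $w=1+z$ solves $\cL w=0$, and the eigenvalues of
$\widetilde A=w^2A$ lie in $[1/(4K),4K]$.

As $u$ is locally bounded, $u_1=u/w\in H^1_{loc}(B_{10})$. The field
\[
\widetilde A\nabla u_1=wA\nabla u-uA\nabla w
\]
is divergence free: for $\varphi\in C_0^\infty(B_{10})$, test $\cL u=0$ with
$w\varphi$, test $\cL w=0$ with $u\varphi$, and subtract. So there is
$u_2\in H^1_{loc}(B_{10})$ with $\nabla u_2=J\widetilde A\nabla u_1$ and with mean
zero on $B_{1/2}$.

For $U=(u_1,u_2)$ we have $j=\widetilde A\nabla u_1\cdot\nabla u_1$, whence
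$|\nabla u_i|^2\leq4Kj$ for $i=1,2$. Poincar\'e's inequality for $u_2$ and
Caccioppoli's inequality for $u_1$ give
\[
\|U\|_{L^2(B_{1/2})}\leq C\|u\|_{L^2(B_1)},\qquad
\|U\|_{L^2(B_9)}\leq C\|u\|_{L^2(B_{10})}.
\]
Since $|u|\leq2|U|$, Lemma~\ref{lem:plane} yields \eqref{3s}.
\end{proof}

\section{The three-spheres inequality with a right-hand side}\label{sec:complete}

We return to general $L$ and $\kappa$. From now on $\alpha$ and $\kappa_0$ are
those of Theorem~\ref{th:3s}, and $r_*$ is the largest number in $(0,1]$ with
$Lr_*\leq1$ and $\kappa r_*^2\leq\kappa_0$.

\begin{theorem}[Three-spheres inequality -- inhomogeneous equation]\label{th:3sf}
If $0<r\leq r_*$, $u\in H^1(B_{10r})$ and
$\|\cL u\|_{H^{-1}(B_{10r})}\leq\varepsilon$, then
\[
\|u\|_{L^2(B_{2r})}+\varepsilon\leq
Q\big(\|u\|_{L^2(B_r)}+\varepsilon\big)^\alpha
\big(\|u\|_{L^2(B_{10r})}+\varepsilon\big)^{1-\alpha},
\]
where $Q\geq1$ depends only on $K$. The same holds for any other center.
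\end{theorem}

\begin{proof}
By (a), there is $z\in H^1_0(B_{10r})$ with $\cL z=\cL u$ and
$\|z\|_{L^2}\leq C\varepsilon$. The function $(u-z)(rx)$ solves the homogeneous
equation in $B_{10}$ with coefficients $A(rx)$ and $r^2c(rx)$, to which
Theorem~\ref{th:3s} applies. We scale back and use the triangle inequality.
\end{proof}

\section{Estimates of propagation of smallness}\label{sec:prop}

In this section $D$ is a bounded open set, and $u\in H^1(D)$, $\varepsilon\geq0$
satisfy
\begin{equation}\label{norm}
\|\cL u\|_{H^{-1}(D)}\leq\varepsilon,\qquad\|u\|_{L^2(D)}+\varepsilon\leq1.
\end{equation}
Let $Q_1=Q^{1/(1-\alpha)}$ and, for $B_r(x)\subset D$, let
\[
m(x,r)=Q_1^{-1}\big(\|u\|_{L^2(B_r(x))}+\varepsilon\big)\leq1.
\]
Since $QQ_1^\alpha=Q_1$, Theorem~\ref{th:3sf} gives
\begin{equation}\label{step}
m(y,s)\leq m(x,r)^\alpha,\quad\text{if }B_{10r}(x)\subset D,\quad
|y-x|\leq r,\quad s\leq r\leq r_*.
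\end{equation}

\begin{theorem}[Interior propagation]\label{th:pint}
Let $0<r\leq r_*$ and $N\geq|D|/|B_{r/4}|$. Let $G$ be a connected set such that
$B_{10r}(x)\subset D$ for all $x\in G$. Then
\begin{equation}\label{chain}
m(y,r)\leq m(x_0,r)^{\alpha^N},\quad\text{for all }x_0,y\in G.
\end{equation}
If $G$ is open, we also have
$\|u\|_{L^2(G)}\leq Q_1N^{1/2}m(x_0,r)^{\alpha^N}$.
\end{theorem}

\begin{proof}
Take a maximal subset $\{x_i\}$ of $G$ which contains $x_0$ and has mutual
distances at least $r/2$. The balls $B_{r/4}(x_i)$ are disjoint, so there are at
most $N$ of them. The balls $B_{r/2}(x_i)$ cover the connected set $G$. Hence
each $x_i$ is reached from $x_0$, through points of this subset, in at most
$N-1$ steps of length less than $r$. One more step reaches any $y\in G$. Applying
\eqref{step} at each step gives \eqref{chain}. Summing over the covering balls
gives the last assertion.
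\end{proof}

\begin{remark}
The three-spheres inequality for arbitrary radii $r_1<r_2<r_3$,
\cite[Theorem 1.10]{ARRV}, is the case $D=B_{r_3}$, $G=B_{r_2}$, $x_0=0$,
$r=\min\{r_1,(r_3-r_2)/10,r_*\}$, $N=(4r_3/r)^n$.
\end{remark}

\begin{theorem}[Global propagation]\label{th:pglob}
Let $D=\Omega$ be of Lipschitz class and $B_{r_0}(x_0)\subset\Omega$. Besides
\eqref{norm}, assume that $\|\nabla u\|_{L^2(\Omega)}\leq1$ and
$\|u\|_{L^2(B_{r_0}(x_0))}+\varepsilon\leq e^{-\ell}$, with $\ell>0$. Then
\[
\|u\|_{L^2(\Omega)}\leq C\ell^{-\mu},
\]
where $\mu\in(0,1)$ depends only on $K$, $M_0$, and $C$ only on $K$, $L$,
$\kappa$, $M_0$, $r_0$, $|\Omega|$.
\end{theorem}

The geometry is contained in the next lemma. We set $\theta=1/(20M_0)$.

\begin{lemma}\label{lem:geo}
Let $\Omega$ be of Lipschitz class and $0<\rho\leq1/(8M_0)$. For each
$z\in\Omega$ there is a unit vector $\xi_z$ such that
\begin{equation}\label{cone}
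B_{10\theta t}(x+t\xi_z)\subset\Omega,\quad\text{for all }
x\in\Omega\cap B_{2\rho}(z),\quad 0<t\leq\rho.
\end{equation}
Moreover, with $V_z=\Omega\cap B_\rho(z)$, all the sets $V_z+\rho\xi_z$ lie in
one connected component of $H=\{y\ |\ B_{10\theta\rho}(y)\subset\Omega\}$.
\end{lemma}

\begin{proof}
The balls in \eqref{cone} lie in $B_{4\rho}(z)$. If this ball is contained in
$\Omega$, any $\xi_z$ will do. Otherwise it contains a boundary point and, as
$8\rho\leq1/M_0$, it lies in the chart at that point. We then take for $\xi_z$
the vertical direction of the chart. For $|y|<10\theta t=t/(2M_0)$ we have
\[
x_n+t+y_n-Z(x'+y')>t-(1+M_0)|y|>0,
\]
which is \eqref{cone}.

Let $x\in V_z\cap V_{z'}$. By \eqref{cone} for $z'$, the segment from $x$ to
$x+\rho\xi_{z'}$ lies in $\Omega$, and it clearly lies in $B_{2\rho}(z)$. By
\eqref{cone} for $z$, its translate by $\rho\xi_z$ lies in $H$. Thus
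$x+\rho\xi_z$ is joined in $H$ to $x+\rho\xi_z+\rho\xi_{z'}$ and, by symmetry, so
is $x+\rho\xi_{z'}$. The component of $H$ containing $x+\rho\xi_z$ therefore
depends on $x$ only. It is a locally constant function of $x$, since the
translate by $\rho\xi_z$ of a ball in $V_z$ is a connected subset of $H$. As
$\Omega$ is connected, it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pglob}]
Let $\rho=\min\{1/(8M_0),r_*,r_0/2\}$, $q=1-\theta$ and
$N=|\Omega|/|B_{\theta\rho/4}|$. The ball $B_{\theta\rho}(x_0+\rho\xi_{x_0})$ lies
in $B_{r_0}(x_0)$. So Lemma~\ref{lem:geo} and \eqref{chain} give
\[
m(x+\rho\xi_z,\theta\rho)\leq\exp(-\alpha^N\ell),\quad
\text{for all }z\in\Omega,\ x\in V_z.
\]
By \eqref{cone} and \eqref{step},
$m(x+qt\xi_z,\theta qt)\leq m(x+t\xi_z,\theta t)^\alpha$ for $0<t\leq\rho$. Fix
an integer $k\geq0$ and let $t=q^k\rho$. After $k$ steps,
\begin{equation}\label{ray}
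m(x+t\xi_z,\theta t)\leq\exp(-\alpha^{N+k}\ell)\leq\frac{1}{\alpha^{N+k}\ell}.
\end{equation}

Next we compare $u$ with its translates. Let $y\in Y=B_{\theta t}(t\xi_z)$. By
\eqref{cone}, $V_z+sy\subset\Omega$ for $0\leq s\leq1$, and hence
\[
\|u(\cdot+y)-u\|_{L^2(V_z)}\leq|y|\int_0^1\|\nabla u\|_{L^2(V_z+sy)}\,ds\leq2t.
\]
Averaging over $y\in Y$ and using \eqref{ray}, we obtain
\[
\int_{V_z}u^2\leq8t^2+\frac2{|Y|}\int_{V_z}\|u\|^2_{L^2(x+Y)}\,dx
\leq8t^2+\frac{C}{t^n\alpha^{2k}\ell^2}.
\]
We integrate the two ends of this inequality over $z\in\Omega$. By Fubini's
theorem the left side becomes $\int_\Omega|V_x|u^2(x)\,dx$, and
$V_x\supset B_{5\theta\rho}(x+\frac\rho2\xi_x)$ by \eqref{cone}. Defining
$\gamma>0$ by $q^\gamma=\alpha q^{n/2}$, we conclude that
\[
\|u\|_{L^2(\Omega)}\leq C\big(q^k+q^{-k\gamma}\ell^{-1}\big),\quad
\text{for all }k\geq0.
\]
Let $\mu=1/(1+\gamma)$. If $\ell\geq1$, we choose $k$ with
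$q\ell^{-\mu}<q^k\leq\ell^{-\mu}$, and both terms are at most $C\ell^{-\mu}$. If
$\ell<1$, the assertion follows from \eqref{norm}.
\end{proof}

\section{Proofs of the stability theorems}\label{sec:proofs}

We use the chart at the point $P=0$ of $\Sigma$, and set
\[
d=\frac{\rho_1}{8M_0},\qquad D=\Omega\cup B_{2d},\qquad
\overline h=\min\Big\{r_*,\frac d{8M_0}\Big\},\qquad x^\pm=\Big(0,\pm\frac d2\Big).
\]
We have $B_{8d}\subset\Gamma_{\rho_1}$, and
$\Gamma_{\rho_1}\cap\partial\Omega\subset\Sigma$ because $\rho_1\leq\rho(P)$.
Since $|Z(x')|\leq M_0|x'|$,
\begin{equation}\label{balls}
B_{2\overline h}(x^+)\subset B_d\cap\Omega,\qquad
B_{2\overline h}(x^-)\subset B_d\setminus\Omega.
\end{equation}
For the same reason $\Omega$ contains the cone $\{M_0|x'|<x_n<\rho_1\}$, whose
volume is $|\Gamma_{\rho_1}|/(2n)$. Therefore
\begin{equation}\label{vol}
|D|\leq(1+2n)|\Omega|.
\end{equation}

\begin{lemma}[Extension across $\Sigma$]\label{lem:ext}
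A solution $u$ of Problem~\ref{cauchy} has an extension $\widetilde u\in H^1(D)$
such that
\[
\|\widetilde u\|_{L^2(D\setminus\Omega)}+\|\cL\widetilde u\|_{H^{-1}(D)}
\leq C_0(\varepsilon+\eta),
\]
where $C_0\geq1$ depends only on $K$, $\kappa$, $M_0$, $\rho_1$.
\end{lemma}

\begin{proof}
We localize by a cutoff function supported in $B_{8d}$ and equal to $1$ on
$B_{2d}$, and flatten $\Sigma$ by the bi-Lipschitz map $x\mapsto(x',x_n-Z(x'))$.
The trace operator $H^1(\R^n)\to H^{1/2}(\R^{n-1})$ is bounded and has a bounded
right inverse. Hence there is $v\in H^1(B_{2d})$ with trace $g$ on
$\Sigma\cap B_{2d}$, and
\begin{equation}\label{trace}
\|v\|_{H^1(B_{2d})}\leq C\eta,\qquad
|\langle\psi,\varphi\rangle|\leq C\eta\|\varphi\|_{H^1(D)}\quad
\text{for all }\varphi\in C_0^\infty(D),
\end{equation}
with $C$ depending only on $M_0$, $\rho_1$.

Let $\widetilde u=u$ in $\Omega$ and $\widetilde u=v$ in $D\setminus\Omega$. The
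traces match, so $\widetilde u\in H^1(D)$. Every $\varphi\in C_0^\infty(D)$
restricts to an element of $H^1_{co}(\Omega\cup\Sigma)$, and \eqref{weak} gives
\[
-\langle\cL\widetilde u,\varphi\rangle=\langle\psi,\varphi\rangle
-\int_\Omega(f\varphi-F\cdot\nabla\varphi)
+\int_{D\setminus\Omega}(A\nabla v\cdot\nabla\varphi-cv\varphi).
\]
Each term is at most $C(\varepsilon+\eta)\|\varphi\|_{H^1(D)}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
The open set $\widetilde G=G\cup B_d$ is connected, because $\dist(P,G)<d$, and
$B_h(x)\subset D$ for all $x\in\widetilde G$. Let
$\mathcal E=C_0(E_0+\varepsilon+\eta)$. By Lemma~\ref{lem:ext}, the function
$\widetilde u/\mathcal E$ satisfies \eqref{norm}, with
$\|\cL\widetilde u\|_{H^{-1}(D)}/\mathcal E$ in place of $\varepsilon$. We apply
Theorem~\ref{th:pint} to it on $\widetilde G$, with $x_0=x^-$ and $r=h/10$. By
\eqref{vol} we may take $N=C_2|\Omega|/h^n$, where $C_2=(1+2n)40^n/|B_1|$. By
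\eqref{balls} and Lemma~\ref{lem:ext},
$m(x^-,r)\leq C_0(\varepsilon+\eta)/\mathcal E$. Hence
\[
\|u\|_{L^2(G)}\leq Q_1N^{1/2}\mathcal E
\Big(\frac{\varepsilon+\eta}{E_0+\varepsilon+\eta}\Big)^{\alpha^N},
\]
which is the assertion with $C_1=C_0Q_1C_2^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:glob}]
By homogeneity we may assume $E+\varepsilon+\eta=1$, and we write
$\varepsilon+\eta=e^{-\ell}$. By \eqref{weak},
$\|\cL u\|_{H^{-1}(\Omega)}\leq\varepsilon$, so \eqref{norm} holds on $\Omega$. In
view of \eqref{balls}, Theorem~\ref{th:int} applies with $h=\overline h$ and
$G=B_{\overline h}(x^+)$. It gives
\[
\|u\|_{L^2(B_{\overline h}(x^+))}+\varepsilon\leq C_3e^{-\delta\ell},
\]
where $C_3$ and $\delta$ depend only on $K$, $L$, $\kappa$, $M_0$, $\rho_1$,
$|\Omega|$. If $e^{\delta\ell/2}\geq C_3$, Theorem~\ref{th:pglob}, with
$\delta\ell/2$ in place of $\ell$, yields
$\|u\|_{L^2(\Omega)}\leq C\ell^{-\mu}$. Otherwise $\ell<2\delta^{-1}\log C_3$,
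and the same bound follows from $\|u\|_{L^2(\Omega)}\leq1$.
\end{proof}

\end{document}
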